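# A short proof of the Karatzas–Zamfirescu theorem on games of control and stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas and Zamfirescu showed that a non-Markovian zero-sum game between a stopper and a controller of drift has a value, and constructed a saddle point. We give a short proof by applying Howard's policy improvement to the stopper's Snell envelopes. The envelopes decrease, so their martingale integrands converge, and the two limits supply the two players' strategies. No hypothesis is added; in particular, the drift may be unbounded. We also correct the original prescription for the control after the optimal stopping time.

## 1. Introduction and synopsis

A controller steers the drift of a path-dependent diffusion $X$, and a stopper chooses when to end the game. The controller then pays the stopper an accumulated running reward and a terminal reward $g(X(\tau))$. Karatzas and Zamfirescu (2008), cited below as [KZ], prove that this game has a value $V(\cdot)$ at every stopping time. When the Hamiltonian attains its minimum, they also construct a saddle point: the controller minimizes the Hamiltonian, and the stopper quits at the first time $\varrho_0$ at which $V=g(X)$. These are their Theorems 5.1 and 9.1, and Theorems 5.2 and 6.1 below.

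Our proof runs as follows. A fixed control leaves the stopper with a classical optimal stopping problem. Take the martingale integrand of its Snell envelope, and choose a new control by minimizing the Hamiltonian against that integrand. The new envelope lies below the old one. Iterating, we get a bounded decreasing sequence of envelopes, and Itô's formula for a square shows that the integrands converge too. The limit of the envelopes is the value, and the limit of the integrands determines the optimal control.

Thus nothing has to be known about the value process in advance. We need no dynamic programming principle for the game, no weak compactness, and no existence theorem for a nonlinear backward equation. As in [KZ], the volatility must be nondegenerate and uncontrolled.

One point of the original statement has to be amended. Formula (79) of [KZ] lets the controller use an arbitrary constant action after $\varrho_0$, and the stopper may then profit by waiting (Remark 6.2). Our control obeys their formula up to $\varrho_0$ and goes on minimizing the Hamiltonian afterwards.

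**Extant work:** The proof in [KZ] passes through regularity and dynamic programming for the value process, a characterization of saddle points, and a weak compactness argument. Bayraktar, Karatzas and Yao (2010) extend the results to convex risk measures. Treviño-Aguilar (2009) proves the minimax identity by a short pasting argument, which does not produce an optimal control. Controlled volatility is treated by Bayraktar and Yao (2014), Nutz and Zhang (2015) and Perninge (2026), under continuity assumptions in the path that are not made here.

The shortest earlier route to a saddle point that we know uses reflected backward equations; see El Karoui et al. (1997), Hamadène and Lepeltier (2000), and Quenez and Sulem (2014). It has four stages. One solves the equation with a frozen generator by optimal stopping. One treats Lipschitz generators by contraction. One then needs a further approximation, because here the Lipschitz constant is an unbounded process; El Asri, Hamadène and Oufdil (2020) address this difficulty for the cooperative problem. Finally one verifies optimality. In the proof below a single monotone sequence replaces the second and third stages, and the lemma that makes it monotone also does the verification.

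The ingredients have precedents. Policy improvement is due to Howard (1960). Kerimkulov, Šiška and Szpruch (2020) analyze it through backward equations for Markovian control without stopping, and Miao (2026) uses its monotonicity to construct solutions of Bellman equations. Minimizing the Hamiltonian against a martingale integrand goes back to Davis (1973). The estimates in Lemmas 4.1 and 4.3 are of the kind found in El Karoui et al. (1997), and were applied to monotone sequences by Lepeltier and San Martín (1997) and Matoussi (1997). Our contribution is to combine these ideas into a direct proof for the game.

**Synopsis:** Sections 2 and 3 describe the model and the game. Section 4 recalls the one-player theory and proves three lemmas. The value is obtained in Section 5 and the saddle point in Section 6. Section 7, which the main proof does not use, recovers the martingale characterizations of [KZ]. The Appendix contains a standard moment estimate.

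## 2. The model

Let $W$ be the coordinate Brownian motion on $\Omega=C([0,T];\mathbb R^n)$ under Wiener measure $\mathbb P$, with augmented filtration $\mathbb F=\{\mathcal F_t\}$. Put $\|\omega\|_t^*=\max_{s\le t}|\omega(s)|$. Let $\mathcal S$ be the set of stopping rules with values in $[0,T]$, and $\mathcal S_\theta=\{\tau\in\mathcal S:\tau\ge\theta\}$. The action space $A$ is a nonempty $\sigma$-compact metric space, and $\mathfrak U$ is the set of predictable $A$-valued processes, called *controls*.

The data are an invertible $n\times n$ matrix $\sigma(t,\omega)$, a drift $f(t,\omega,a)\in\mathbb R^n$, a running reward $h(t,\omega,a)\in\mathbb R$, and a bounded continuous function $g:\mathbb R^n\to\mathbb R$. The first three are jointly measurable, for the predictable $\sigma$-field of path space in $(t,\omega)$ and the Borel $\sigma$-field in $a$. For some constant $K$,

$$
\begin{gathered}
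\|\sigma^{-1}(t,\omega)\|\le K,\qquad \|\sigma(t,\omega)-\sigma(t,\omega')\|\le K\|\omega-\omega'\|_t^*,\\
|f(t,\omega,a)|\le K(1+\|\omega\|_t^*),\qquad |h(t,\omega,a)|\le K .
\end{gathered}\tag{1}
$$

The state $X$ is the strong solution of $X(t)=x+\int_0^t\sigma(s,X)\,dW(s)$. By (1), this equation presupposes $\int_0^T\|\sigma(t,0)\|^2dt<\infty$.

For $u\in\mathfrak U$ write

$$
G(t)=g(X(t)),\qquad h^u(t)=h(t,X,u_t),\qquad \varphi^u(t)=\sigma^{-1}(t,X)f(t,X,u_t).
$$

The stochastic exponential $\Lambda^u$ of $\int\langle\varphi^u,dW\rangle$ is a martingale (see the Appendix). Under the equivalent probability $d\mathbb P^u=\Lambda^u(T)\,d\mathbb P$, the process $W^u=W-\int_0^\cdot\varphi^u\,dt$ is a Brownian motion, and $dX=f(t,X,u_t)\,dt+\sigma(t,X)\,dW^u$.

Set

$$
\kappa(t)=2K+2K^2(1+\|X\|_t^*),\qquad \|\xi\|_v^2=\mathbb E^v\int_0^T|\xi(t)|^2dt .
$$

Then $|h^u|$ and $|\varphi^u|$ are at most $\kappa/2$. The Appendix also shows that

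$$
\|\kappa\|_v<\infty\qquad\text{for every }v\in\mathfrak U. \tag{2}
$$

Relations between random variables hold almost surely, and relations between integrands hold $dt\otimes\mathbb P$-almost everywhere.

## 3. The game of control and stopping

If play starts at $\theta\in\mathcal S$ and ends at $\tau\in\mathcal S_\theta$, the controller pays

$$
Y^u(\theta,\tau)=G(\tau)+\int_\theta^\tau h^u\,dt .
$$

We abbreviate $Y^u(\tau)=Y^u(0,\tau)$. The upper and lower values are

$$
\overline V(\theta)=\operatorname*{ess\,inf}_{u\in\mathfrak U}\operatorname*{ess\,sup}_{\tau\in\mathcal S_\theta}\mathbb E^u[Y^u(\theta,\tau)\mid\mathcal F_\theta],\qquad
\underline V(\theta)=\operatorname*{ess\,sup}_{\tau\in\mathcal S_\theta}\operatorname*{ess\,inf}_{u\in\mathfrak U}\mathbb E^u[Y^u(\theta,\tau)\mid\mathcal F_\theta],
$$

so that $\underline V(\theta)\le\overline V(\theta)$. A *saddle point* is a pair $(u^*,\tau_*)\in\mathfrak U\times\mathcal S$ such that

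$$
\mathbb E^{u^*}[Y^{u^*}(\tau)]\le\mathbb E^{u^*}[Y^{u^*}(\tau_*)]\le\mathbb E^v[Y^v(\tau_*)]\qquad\text{for all }\tau\in\mathcal S,\ v\in\mathfrak U. \tag{3}
$$

The Hamiltonian is

$$
H(t,\omega,a,p)=\langle p,\sigma^{-1}(t,\omega)f(t,\omega,a)\rangle+h(t,\omega,a).
$$

Switching from the control $u$ to the control $v$ changes it by the process

$$
\Delta^{u,v}(p)=H(t,X,v_t,p)-H(t,X,u_t,p)=\langle p,\varphi^v-\varphi^u\rangle+h^v-h^u,
$$

which satisfies

$$
|\Delta^{u,v}(p)|\le\kappa(1+|p|),\qquad |\Delta^{u,v}(p)-\Delta^{u,v}(q)|\le\kappa|p-q| . \tag{4}
$$

## 4. Optimal stopping against a fixed control

### 4.1. Classical facts

We use two textbook results, each under a single measure $\mathbb P^u$.

**(A)** *Let $Y$ be bounded, continuous and adapted. There is a right-continuous supermartingale $Q\ge Y$ with $Q(\theta)=\operatorname{ess\,sup}_{\tau\in\mathcal S_\theta}\mathbb E^u[Y(\tau)\mid\mathcal F_\theta]$ for all $\theta\in\mathcal S$. It has the form $Q=M-C$, where $M$ is a martingale and $C$ is adapted, continuous and nondecreasing, with $C(0)=0$ and $\int_0^T1_{\{Q>Y\}}\,dC=0$.* See Karatzas and Shreve (1998), Appendix D, in particular Theorems D.7 and D.13.

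**(B)** *Every $(\mathbb F,\mathbb P^u)$-martingale has the form $M(0)+\int_0^\cdot\langle\gamma,dW^u\rangle$, with $\gamma$ predictable and $\int_0^T|\gamma|^2dt<\infty$.* See Lemma 1.6.7 of the same book.

Apply these to $Y^u(\cdot)$ and put $Z^u=Q-\int_0^\cdot h^u\,dt$. Then $Z^u$ is continuous and

$$
Z^u(\theta)=\operatorname*{ess\,sup}_{\tau\in\mathcal S_\theta}\mathbb E^u[Y^u(\theta,\tau)\mid\mathcal F_\theta]\ \ge\ \overline V(\theta), \tag{5}
$$

$$
dZ^u=-h^u\,dt+\langle\gamma^u,dW^u\rangle-dC^u,\qquad \int_0^T1_{\{Z^u>G\}}\,dC^u=0 . \tag{6}
$$

Moreover $Z^u\ge G$, $Z^u(T)=G(T)$, and $|Z^u|\le c:=\sup|g|+KT$. We write $\tau^u_\theta=\inf\{t\ge\theta:Z^u(t)=G(t)\}$.

If $v$ is another control, then $dW^u=dW^v+(\varphi^v-\varphi^u)\,dt$, and (6) becomes

$$
dZ^u+h^v\,dt+dC^u=\delta^{u,v}\,dt+\langle\gamma^u,dW^v\rangle,\qquad\text{where }\ \delta^{u,v}:=\Delta^{u,v}(\gamma^u). \tag{7}
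$$

The next three lemmas all come from this identity.

### 4.2. Three preparatory lemmas

**Lemma 4.1.** *For each $v\in\mathfrak U$, the number $\Gamma_v:=\sup_{u\in\mathfrak U}\|\gamma^u\|_v$ is finite.*

*Proof.* The process $D=c-Z^u$ takes values in $[0,2c]$. By (7),

$$
dD=b\,dt-\langle\gamma^u,dW^v\rangle+dC^u,\qquad b=h^u+\langle\gamma^u,\varphi^u-\varphi^v\rangle,\qquad |b|\le\kappa(1+|\gamma^u|).
$$

Let $\nu_m=T\wedge\inf\{t:\int_0^t|\gamma^u|^2ds\ge m\}$ and $y_m=\|\gamma^u1_{[0,\nu_m]}\|_v<\infty$. Apply Itô's formula to $D^2$ on $[0,\nu_m]$, discard the nonnegative terms $D(0)^2$ and $2\int D\,dC^u$, and take expectations. By Cauchy–Schwarz,

$$
y_m^2\le4c^2+4c\,\|\kappa\|_v\,(\sqrt T+y_m).
$$

In view of (2), this bounds $y_m$ independently of $m$ and $u$. Let $m\to\infty$. □

Thus the stochastic integral in (7) is a true $\mathbb P^v$-martingale, and $\delta^{u,v}$ is $dt\otimes\mathbb P^v$-integrable by (2) and (4). For stopping rules $\theta\le\tau$ we obtain

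$$
\mathbb E^v\Big[Z^u(\tau)+\int_\theta^\tau h^v dt+C^u(\tau)-C^u(\theta)\,\Big|\,\mathcal F_\theta\Big]
=Z^u(\theta)+\mathbb E^v\Big[\int_\theta^\tau\delta^{u,v}dt\,\Big|\,\mathcal F_\theta\Big]. \tag{8}
$$

**Lemma 4.2.** *Let $u,v\in\mathfrak U$ and $\theta\in\mathcal S$. Then*

$$
Z^v(\theta)\le Z^u(\theta)+\mathbb E^v\Big[\int_0^T(\delta^{u,v})^+dt\,\Big|\,\mathcal F_\theta\Big]. \tag{9}
$$

*If $\tau\in\mathcal S_\theta$ and $C^u(\tau)=C^u(\theta)$, then also*

$$
\mathbb E^v\Big[Z^u(\tau)+\int_\theta^\tau h^v dt\,\Big|\,\mathcal F_\theta\Big]\ge Z^u(\theta)-\mathbb E^v\Big[\int_0^T(\delta^{u,v})^-dt\,\Big|\,\mathcal F_\theta\Big]. \tag{10}
$$

*Proof.* The left side of (8) is at least $\mathbb E^v[Y^v(\theta,\tau)\mid\mathcal F_\theta]$, and its right side is at most that of (9). Taking the essential supremum over $\tau$ gives (9). Inequality (10) is immediate from (8). □

**Lemma 4.3.** *Suppose that $Z^{u^1}\ge Z^{u^2}\ge\cdots$. Then these processes converge uniformly on $[0,T]$, almost surely. Moreover, there is a predictable $\gamma$ such that $\|\gamma^{u^k}-\gamma\|_v\to0$ for every $v\in\mathfrak U$.*

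*Proof.* Fix $v$. For any $u,w\in\mathfrak U$ put

$$
D=Z^u-Z^w,\qquad \eta=\gamma^u-\gamma^w,\qquad N=\int_0^\cdot D\langle\eta,dW^v\rangle .
$$

The measure $dC^u$ is carried by $\{Z^u=G\}$, where $D\le0$. Likewise $dC^w$ is carried by $\{D\ge0\}$. Hence $D\,(dC^u-dC^w)\le0$. Since $D(T)=0$, Itô's formula with (7) and (4) gives

$$
D(t)^2+\int_t^T|\eta|^2ds\le B-2\big(N(T)-N(t)\big),\qquad B:=2\int_0^T\kappa|D|\,(2+|\gamma^u|+|\gamma^w|)\,ds .
$$

By Lemma 4.1, $\mathbb E^v[B]\le L_v\|\kappa D\|_v$ with $L_v=4(\sqrt T+\Gamma_v)$. Also $N$ is a martingale, and $\mathbb E^v[\sup_t|N(t)|]\le4c\|\eta\|_v$ by Doob's inequality. Taking expectations, first at $t=0$ and then after the supremum over $t$, we find

$$
\|\eta\|_v^2\le L_v\|\kappa D\|_v,\qquad \mathbb E^v\Big[\sup_tD(t)^2\Big]\le L_v\|\kappa D\|_v+16c\|\eta\|_v . \tag{11}
$$

Now take $u=u^k$ and $w=u^l$. The envelopes are bounded and monotone, so $\|\kappa D\|_v\to0$ as $k,l\to\infty$, by dominated convergence. By (11), the integrands are Cauchy for $\|\cdot\|_v$. Their limit does not depend on $v$, because the measures $dt\otimes\mathbb P^v$ are equivalent. Again by (11), the envelopes converge uniformly in probability, hence almost surely by monotonicity. □

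## 5. Policy improvement and the value of the game

Given a sequence of controls $u^k$, we write $Z^k,\gamma^k,C^k$ for $Z^{u^k},\gamma^{u^k},C^{u^k}$.

**Lemma 5.1.** *Starting from any $u^1\in\mathfrak U$, one can choose $u^2,u^3,\ldots\in\mathfrak U$ so that, for all $k\ge1$ and $v\in\mathfrak U$,*

$$
\Delta^{u^k,u^{k+1}}(\gamma^k)\le0,\qquad \Delta^{u^{k+1},v}(\gamma^k)\ge-1/k . \tag{12}
$$

*Proof.* If the Hamiltonian has a measurable minimizer, let $u^{k+1}_t$ minimize $H(t,X,\cdot\,,\gamma^k(t))$.

In general, consider the predictable processes $H(t,X,v_t,\gamma^k(t))$, $v\in\mathfrak U$. They are bounded below by $-\kappa(1+|\gamma^k|)$. Their essential infimum for $dt\otimes\mathbb P$ is the pointwise infimum $I$ along some sequence $v^0,v^1,\ldots$ [Neveu (1975), Proposition VI-1-1], and we may take $v^0=u^k$. At each $(t,\omega)$ set $u^{k+1}_t=v^j_t$, where $j$ is the least index with $H(t,X,v^j_t,\gamma^k(t))\le I(t)+1/k$. This control is predictable and satisfies the second inequality. The first holds because $u^k_t$ is abandoned only where its Hamiltonian exceeds $I(t)+1/k$. □

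Fix such a sequence. The first inequality in (12) says that $\delta^{u^k,u^{k+1}}\le0$, so $Z^{k+1}\le Z^k$ by (9) and path continuity. Lemma 4.3 now provides the limits

$$
V:=\lim_k Z^k,\qquad \gamma:=\lim_k\gamma^k .
$$

The process $V$ is bounded, adapted and continuous, with $V\ge G$ and $V(T)=G(T)$. Consequently

$$
\varrho_\theta:=\inf\{t\ge\theta:V(t)=G(t)\}
$$

belongs to $\mathcal S_\theta$ and satisfies $V(\varrho_\theta)=G(\varrho_\theta)$.

**Theorem 5.2.** *The continuous process $V$ is the value of the game, and $\varrho_\theta$ is optimal for the stopper: for every $\theta\in\mathcal S$,*

$$
\overline V(\theta)=\underline V(\theta)=V(\theta)=\operatorname*{ess\,inf}_{v\in\mathfrak U}\mathbb E^v[Y^v(\theta,\varrho_\theta)\mid\mathcal F_\theta]. \tag{13}
$$

*Furthermore, for stopping rules $\mathfrak t\le\theta$,*

$$
\operatorname*{ess\,inf}_{u\in\mathfrak U}\operatorname*{ess\,sup}_{\tau\in\mathcal S_\theta}\mathbb E^u[Y^u(\mathfrak t,\tau)\mid\mathcal F_{\mathfrak t}]
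=\operatorname*{ess\,sup}_{\tau\in\mathcal S_\theta}\operatorname*{ess\,inf}_{u\in\mathfrak U}\mathbb E^u[Y^u(\mathfrak t,\tau)\mid\mathcal F_{\mathfrak t}]. \tag{14}
$$

*Proof.* Fix $v\in\mathfrak U$. By (4) and the second inequality in (12),

$$
(\delta^{u^{k+1},v})^-\le 1/k+\kappa|\gamma^{k+1}-\gamma^k| .
$$

The right side tends to zero in $L^1(dt\otimes\mathbb P^v)$, by (2) and Lemma 4.3. Letting $k\to\infty$ in (10) with $u=u^k$ therefore gives

$$
\mathbb E^v\Big[V(\tau)+\int_\theta^\tau h^v dt\,\Big|\,\mathcal F_\theta\Big]\ge V(\theta)\qquad\text{if }\tau\in\mathcal S_\theta\text{ and }C^k(\tau)=C^k(\theta)\text{ for all }k. \tag{15}
$$

On $[\theta,\varrho_\theta)$ we have $Z^k\ge V>G$. By (6) and the continuity of $C^k$, we may thus take $\tau=\varrho_\theta$ in (15). Since $V(\varrho_\theta)=G(\varrho_\theta)$ and $v$ is arbitrary,

$$
V(\theta)\le\operatorname*{ess\,inf}_{v\in\mathfrak U}\mathbb E^v[Y^v(\theta,\varrho_\theta)\mid\mathcal F_\theta]\le\underline V(\theta)\le\overline V(\theta)\le\inf_kZ^k(\theta)=V(\theta).
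$$

This proves (13).

Let $U$ denote the left side of (14), and let the control $w$ equal $v$ on $[0,\theta]$ and $u^k$ afterwards. Then $\mathbb P^w=\mathbb P^v$ on $\mathcal F_\theta$, while $\mathbb E^w[\,\cdot\mid\mathcal F_\theta]=\mathbb E^{u^k}[\,\cdot\mid\mathcal F_\theta]$ by Bayes' rule. Using $w$ in the definition of $U$, and conditioning first on $\mathcal F_\theta$, we get

$$
U\le\mathbb E^v\Big[\int_{\mathfrak t}^\theta h^v dt+Z^k(\theta)\,\Big|\,\mathcal F_{\mathfrak t}\Big].
$$

Let $k\to\infty$ and use (13) to obtain $U\le\mathbb E^v[Y^v(\mathfrak t,\varrho_\theta)\mid\mathcal F_{\mathfrak t}]$ for every $v$. This gives "$\le$" in (14), and "$\ge$" always holds. □

## 6. Constructing a saddle point

In this section only, we add hypotheses (71)–(73) of [KZ]:

**(H)** *The functions $f$ and $h$ are continuous in $a$, and $H(t,\omega,\cdot\,,p)$ attains its infimum over $A$ for every $(t,\omega,p)$.*

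Under (H), the selection lemma of Beneš (1970, Lemma 1) provides a minimizer $\mathfrak a^*(t,\omega,p)$ that is jointly measurable, for the predictable $\sigma$-field in $(t,\omega)$ and the Borel $\sigma$-field in $p$. Define the control

$$
u^*_t=\mathfrak a^*(t,X,\gamma(t)),\qquad 0\le t\le T. \tag{16}
$$

**Theorem 6.1.** *Under (H), the pair $(u^*,\varrho_0)$ is a saddle point. More generally, for all $\theta\in\mathcal S$, $\tau\in\mathcal S_\theta$ and $v\in\mathfrak U$,*

$$
\mathbb E^{u^*}[Y^{u^*}(\theta,\tau)\mid\mathcal F_\theta]\le V(\theta)\le\mathbb E^v[Y^v(\theta,\varrho_\theta)\mid\mathcal F_\theta]. \tag{17}
$$

*Moreover, $Z^{u^*}=V$ and $\tau_\theta^{u^*}=\varrho_\theta$. The value is a continuous $\mathbb P$-semimartingale on $[0,T]$, with*

$$
dV=-H(t,X,u^*_t,\gamma(t))\,dt+\langle\gamma,dW\rangle-dC^{u^*},\qquad C^{u^*}(\varrho_0)=0. \tag{18}
$$

*Proof.* By (16) we have $\Delta^{u^k,u^*}(\gamma)\le0$, so (4) gives

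$$
(\delta^{u^k,u^*})^+\le\kappa|\gamma^k-\gamma|\longrightarrow0\qquad\text{in }L^1(dt\otimes\mathbb P^{u^*}).
$$

Apply (9) with $u=u^k$ and $v=u^*$, and let $k\to\infty$. This yields $Z^{u^*}\le V$. The opposite inequality follows from (5) and (13). Hence $Z^{u^*}=V$, and so $\tau^{u^*}_\theta=\varrho_\theta$.

The two inequalities in (17) now follow from (5) and (13), respectively. Both are equalities for $(v,\tau)=(u^*,\varrho_\theta)$, so $\theta=0$ gives (3).

Finally, (11) with $u=u^*$ and $w=u^k$ shows that $\gamma^{u^*}=\gamma$. Thus (18) is (6) for the control $u^*$. □

By (18), $\gamma$ is the martingale integrand of the value process. So (16) is exactly the prescription (79) of [KZ] on $[0,\varrho_0]$.

**Remark 6.2.** After $\varrho_0$, that prescription uses a constant action. The following example shows that it must be changed. Take $n=1$, $\sigma=1$, $f=0$, $g=0$, $A=\{0,1\}$ and

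$$
h(t,\omega,a)=|a-1_{(T/2,T]}(t)| .
$$

The control $u_t=1_{(T/2,T]}(t)$ costs nothing, so $V\equiv0$ and $\varrho_0=0$. Against either constant action, the stopper receives $T/2$ by waiting until $T$, and nothing by stopping at $\varrho_0$. Hence no control that is constant after $\varrho_0$ forms a saddle point with $\varrho_0$.

## 7. Martingale characterizations of optimality

Hypothesis (H) is not needed here. Put $R^v=V+\int_0^\cdot h^v\,dt$, so that $R^v\ge Y^v$.

**Theorem 7.1.** *A pair $(u,\tau)\in\mathfrak U\times\mathcal S$ is a saddle point if and only if*

(i) $Z^u(\tau)=V(\tau)=G(\tau)$;

(ii) $R^u(\cdot\wedge\tau)$ *is a $\mathbb P^u$-martingale;*

(iii) $R^v(\cdot\wedge\tau)$ *is a $\mathbb P^v$-submartingale for each $v\in\mathfrak U$.*

Theorem 7.1 of [KZ] asks only for $V(\tau)=G(\tau)$ in (i). That is not sufficient: take $\tau=0$ and a constant control in Remark 6.2. The condition on $Z^u(\tau)$ appears among the sufficient conditions of Bayraktar, Karatzas and Yao (2010, Section 4).

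*Proof of necessity.* Start Lemma 5.1 from $u^1=u$; by (13), the limit $V$ is unchanged. Monotonicity, the saddle property, and (8) with both controls equal to $u^k$ give

$$
Z^k(0)\le Z^u(0)=\mathbb E^u[Y^u(\tau)]\le\mathbb E^{u^k}[Y^{u^k}(\tau)]
=Z^k(0)-\mathbb E^{u^k}\big[Z^k(\tau)-G(\tau)+C^k(\tau)\big].
$$

So equality holds throughout, with $Z^k(\tau)=G(\tau)$ and $C^k(\tau)=0$ for every $k$. The first fact gives (i). The second gives (iii), by (15) applied between $s\wedge\tau$ and $t\wedge\tau$ for $s\le t$. Letting $k\to\infty$ also gives $\mathbb E^u[R^u(\tau)]=V(0)$. Thus the submartingale $R^u(\cdot\wedge\tau)$ has constant expectation, which proves (ii). □

*Proof of sufficiency.* Conditions (i)–(iii) give $\mathbb E^u[Y^u(\tau)]=V(0)\le\mathbb E^v[Y^v(\tau)]$ for every $v$. For $\nu\in\mathcal S$, write

$$
Y^u(\nu)=Y^u(\nu\wedge\tau)+\big(Y^u(\tau,\nu\vee\tau)-G(\tau)\big).
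$$

The first term is at most $R^u(\nu\wedge\tau)$, whose $\mathbb P^u$-expectation is $V(0)$ by (ii). The second has nonpositive expectation by (5) and (i). Hence $\mathbb E^u[Y^u(\nu)]\le V(0)$. □

The optimality criterion in Theorem 8.1 of [KZ] follows as well.

**Corollary 7.2.** *A control $u$ satisfies $Z^u(0)=V(0)$ if and only if $R^u(\cdot\wedge\tau_0^u)$ is a $\mathbb P^u$-martingale. In that case $\tau^u_0=\varrho_0$, and $Z^u=V$ on $[0,\varrho_0]$.*

*Proof.* If $Z^u(0)=V(0)$, then $(u,\varrho_0)$ is a saddle point by (5) and (13). Condition (i) gives $\tau_0^u\le\varrho_0$, and (ii) gives the martingale property.

Conversely, that property and (6) make $(Z^u-V)(\cdot\wedge\tau_0^u)$ a bounded martingale. Its terminal value is zero, because $G\le V\le Z^u$. So $Z^u=V$ on $[0,\tau_0^u]$, which gives the remaining claims. □

## Appendix

We include the standard argument for the martingale property of $\Lambda^u$ and for (2); compare Beneš (1971).

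For $m>|x|$, let $\nu_m=T\wedge\inf\{t:|X(t)|\ge m\}$. Since $\varphi^u$ is bounded on $[0,\nu_m]$, the formula $d\mathbb P_m=\Lambda^u(\nu_m)\,d\mathbb P$ defines a probability. Under it, up to time $\nu_m$, the process $X$ has drift $f(t,X,u_t)$ and volatility $\sigma(t,X)$.

Put $\psi(t)=\mathbb E_m[(\|X\|^*_{t\wedge\nu_m})^2]\le m^2$. Doob's inequality, (1), and the square-integrability of $\sigma(\cdot,0)$ give

$$
\psi(t)\le c_1+c_1\int_0^t\psi(s)\,ds,
$$

with $c_1$ independent of $m$. By Gronwall's lemma, $\psi(T)\le c_2:=c_1e^{c_1T}$. Therefore

$$
\mathbb E[\Lambda^u(T)]\ge\mathbb P_m(\nu_m=T)\ge1-c_2/m^2\longrightarrow1,
$$

so the positive local martingale $\Lambda^u$ is a martingale. Fatou's lemma then gives $\mathbb E^u[(\|X\|_T^*)^2]\le c_2$, which implies (2).

## References

Bayraktar, E., Karatzas, I. and Yao, S. (2010). Optimal stopping for dynamic convex risk measures. *Illinois J. Math.* **54** 1025–1067.

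Bayraktar, E. and Yao, S. (2014). On the robust optimal stopping problem. *SIAM J. Control Optim.* **52** 3135–3175.

Beneš, V. E. (1970). Existence of optimal strategies based on specified information, for a class of stochastic decision problems. *SIAM J. Control* **8** 179–188.

Beneš, V. E. (1971). Existence of optimal stochastic control laws. *SIAM J. Control* **9** 446–472.

Davis, M. H. A. (1973). On the existence of optimal policies in stochastic control. *SIAM J. Control* **11** 587–594.

El Asri, B., Hamadène, S. and Oufdil, K. (2020). On the stochastic control-stopping problem. arXiv:2005.06789.

El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez, M.-C. (1997). Reflected solutions of backward SDE's, and related obstacle problems for PDE's. *Ann. Probab.* **25** 702–737.

Hamadène, S. and Lepeltier, J.-P. (2000). Reflected BSDEs and mixed game problem. *Stochastic Process. Appl.* **85** 177–188.

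Howard, R. A. (1960). *Dynamic Programming and Markov Processes.* MIT Press, Cambridge, MA.

Karatzas, I. and Shreve, S. E. (1998). *Methods of Mathematical Finance.* Springer, New York.

Karatzas, I. and Zamfirescu, I.-M. (2008). Martingale approach to stochastic differential games of control and stopping. *Ann. Probab.* **36** 1495–1527.

Kerimkulov, B., Šiška, D. and Szpruch, Ł. (2020). Exponential convergence and stability of Howard's policy improvement algorithm for controlled diffusions. *SIAM J. Control Optim.* **58** 1314–1340.

Lepeltier, J.-P. and San Martín, J. (1997). Backward stochastic differential equations with continuous coefficient. *Statist. Probab. Lett.* **32** 425–430.

Matoussi, A. (1997). Reflected solutions of backward stochastic differential equations with continuous coefficient. *Statist. Probab. Lett.* **34** 347–354.

Miao, L. (2026). Global Sobolev convergence of Howard iteration for finite-horizon controlled diffusions. arXiv:2609.15607.

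Neveu, J. (1975). *Discrete-Parameter Martingales.* North-Holland, Amsterdam.

Nutz, M. and Zhang, J. (2015). Optimal stopping under adverse nonlinear expectation and related games. *Ann. Appl. Probab.* **25** 2503–2534.

Perninge, M. (2026). Feedback stopping rules in path-dependent controller–stopper games. arXiv:2607.22882.

Quenez, M.-C. and Sulem, A. (2014). Reflected BSDEs and robust optimal stopping for dynamic risk measures with jumps. *Stochastic Process. Appl.* **124** 3031–3054.

Treviño-Aguilar, E. (2009). $\mathcal T$-systems and the lower Snell envelope. arXiv:0902.4245.
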